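\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Up}{\Upsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hg}{\hat\gamma}

\title{\textbf{Linearly stable traversable wormholes in vacuum Lovelock theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higher-curvature terms can hold a wormhole open without exotic matter. The stable five-dimensional example needs an electric flux and a ghost branch, and its stability concerns only the radii of its shells. Here we construct a traversable wormhole with no matter at all and prove that it has no growing linear mode: tensor, vector or scalar, at any wavelength. It solves quartic Lovelock theory in every dimension $D\geq 9$ and joins two asymptotically locally AdS regions through one vacuum shell of compact hyperbolic section. The bulk is free of ghosts, the throat can be arbitrarily large, and the couplings fill an open set inside the causality bounds of AdS/CFT. For $D\geq7$ we also obtain asymptotically flat wormholes with neither charge nor ghost branch, stable under radial, tensor and vector perturbations. We show that in flat space the remaining sector cannot be stabilized.
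\end{abstract}

\section{Introduction}

A traversable wormhole has to pass two tests. Something must keep its throat open, and the equilibrium must survive small disturbances. In general relativity the first test calls for matter that violates the null energy condition \cite{MT}, and the simplest models of such matter fail the second \cite{GGS}.

Lovelock theory \cite{Lov} offers another way to pass the first test. Its junction conditions are non-linear in the extrinsic curvature, so two regions can be joined along a shell that carries no matter \cite{GW,GGGW}. Giribet, Rub\'{\i}n de Celis and Simeone \cite{GRS} used three such shells and an electric flux to build an asymptotically flat wormhole in five-dimensional Einstein-Gauss-Bonnet (EGB) theory. They showed that the radii of the shells oscillate stably. They also argued that stable anti-de Sitter (AdS) versions, studied further in \cite{CGGR}, occur only outside the causality bounds of AdS/CFT. Two difficulties remain. The throat lies in the branch on which the graviton is a ghost \cite{BD}, and only perturbations that preserve the symmetry were examined. The second point matters: we will see that the equation for tensor perturbations is not hyperbolic near the throat of those solutions.

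Here we remove both difficulties. We work in $D=n+2$ dimensions with the purely gravitational action
\begin{equation}\label{action}
S=\frac1{16\pi}\int d^Dx\sqrt{-g}\sum_{m\le (n+1)/2}\frac{(n+1-2m)!}{2^m(n-1)!}\,c_m\,
\delta^{\mu_1\cdots\mu_{2m}}_{\nu_1\cdots\nu_{2m}}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\cdots R^{\nu_{2m-1}\nu_{2m}}{}_{\mu_{2m-1}\mu_{2m}}+S_B ,
\end{equation}
where $S_B$ is Myers' boundary term \cite{Myers}. Our main result is the following.

\emph{For every $D\geq9$ there is a non-empty open set of quartic theories (\ref{action}), inside the causality bounds, with a static traversable vacuum wormhole joining two asymptotically locally AdS regions. Its section $\Sigma$ can be any closed hyperbolic $n$-manifold. The bulk is free of ghosts, and every linear mode of the metric and the shell has real frequency. The couplings can be chosen to make the throat arbitrarily large in AdS units.}

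In particular, the protection argument of \cite{GRS} does not extend to the Lovelock family. For flat asymptotics we prove two further statements. In every $D\geq7$, cubic theories with a unique vacuum admit uncharged vacuum wormholes of positive mass that are stable under radial, tensor and vector perturbations. On the other hand, every reflection-symmetric vacuum throat with a well-behaved flat exterior of non-negative mass has growing scalar modes.

The limits of the main result should be stated. It needs more than five dimensions and a hyperbolic section. As in \cite{GRS}, the higher-curvature terms are not small, so we treat (\ref{action}) as a classical theory, and the objections of \cite{CEMZ} to such theories are not addressed. Finally, one family of modes, which bends the throat, has a negative kinetic term. We prove that it causes no linear growth, and we make no claim about non-linear stability.

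Let us compare with earlier work. The analyses of \cite{GGGW,GRS,CGGR} treat only the radius of the shell, and so do those of EGB and cubic Lovelock wormholes with sources on the throat \cite{KMH,cubic}. The smooth hyperbolic wormholes of \cite{DOT} require tuned couplings, and were shown to be stable against a test scalar field. The wormhole of \cite{BLNS} is stable under spherical and axial perturbations, but it uses exotic matter and its polar sector was left open. Recent work that perturbs shell and bulk together has found instabilities, for Einstein-scalar-Gauss-Bonnet wormholes \cite{Tang} and for ordinary shells \cite{PSP}. We know of no earlier wormhole without exotic matter that has been shown to be stable in all sectors.

Several ingredients are borrowed. Sourceless flat walls in Lovelock theory appear in \cite{MO}, and the kinetic term that higher curvature induces on a wall was studied in \cite{CD}. The negative-energy bending mode is known from braneworlds \cite{PRZ}, and the instability outside a Dirichlet wall in flat Einstein gravity from \cite{AKMS}. The bulk master equations are due to Takahashi and Soda \cite{TS}. What is new is the set of boundary conditions at a vacuum throat, the wormholes themselves, and the estimate that controls the bending mode at all wavelengths.

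In section 2 we collect the bulk solutions and the junction conditions. In section 3 we build the AdS wormhole, and in section 4 we prove its stability. Section 5 deals with flat space.

\section{Lovelock gravity}

Let $\Up(\psi)=\sum_m c_m\psi^m$, and write $\Up_j$ for its $j$-th derivative. The static solutions of (\ref{action}) are \cite{Wheeler}
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Sigma^2,\qquad f=k-r^2\psi,\qquad \Up(\psi)=\frac{M}{r^{n+1}},
\end{equation}
where $\Sigma$ has constant curvature $k$ and $M$ is the mass parameter. With primes denoting $d/dr$, we define
\begin{equation}\label{defs}
T=r^{n-1}\Up_1,\qquad \tau=\frac{rT'}{T},\qquad \sigma=\frac{rT''}{T'}=\tau-1+\frac{r\tau'}{\tau},\qquad
\beta=\frac{rf'}{2f},\qquad \epsilon=-\frac{r^3\psi'}2 .
\end{equation}
They satisfy $\epsilon=k-f(1-\beta)$ and $\epsilon T=(n+1)M/2$. We call a region \emph{healthy} if
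\begin{equation}\label{healthy}
f>0,\qquad T>0,\qquad \tau>0,\qquad 0<\sigma<2\tau .
\end{equation}
In such a region all gravitational waves have positive kinetic terms and hyperbolic equations, as section 4 will make explicit. Einstein gravity has $\tau=n-1$ and $\sigma=n-2$.

A root $\psi=-1/L^2$ of $\Up$ with $\Up_1>0$ is a ghost-free AdS vacuum. The causality bounds on it are \cite{causal}
\begin{equation}\label{window}
-1\le\kappa\le n-2,\qquad \kappa\equiv\frac{2(n+1)}{n-1}\,\frac{\Up_2}{L^2\Up_1}\bigg|_{\psi=-1/L^2}.
\end{equation}
For $n=3$ this is the segment $-9/25\le4\alpha\Lambda/3\le7/9$ of \cite{GRS}, where $\alpha$ is the Gauss-Bonnet coupling.

The Riemann tensor of (\ref{metric}) is diagonal on pairs of directions. The antisymmetrized deltas in the field equations $\mathcal E^\mu{}_\nu=0$ therefore reduce their linearization to a weighted Einstein tensor,
\begin{equation}\label{linE}
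\delta\mathcal E^\mu{}_\nu=\sum_\rho P_{\mu\nu\rho}\,\delta R^{\mu\rho}{}_{\nu\rho}\quad(\mu\ne\nu),\qquad
\delta\mathcal E^\mu{}_\mu=-\sum_{\nu<\rho}P_{\mu\nu\rho}\,\delta R^{\nu\rho}{}_{\nu\rho}.
\end{equation}
Only the indicated sums are taken, and the three indices of $P$ are distinct. The weights are symmetric, and are the derivatives of $-\mathcal E^\mu{}_\mu$ with respect to the sectional curvatures. For $i,j,l$ tangent to $\Sigma$ they are (cf.\ \cite{TS})
\begin{equation}\label{P}
P_{tri}=\Up_1,\qquad P_{tij}=P_{rij}=\frac{\tau\Up_1}{n-1},\qquad P_{ijl}=\frac{\sigma\tau\Up_1}{(n-1)(n-2)} .
\end{equation}

Now consider a timelike shell with intrinsic curvature $\bar R$ and extrinsic curvature $K^\mu{}_\nu$. On each side we take the normal to point into the bulk. The shell is a vacuum shell if the induced metric is continuous and $\Pi_++\Pi_-=0$, where \cite{Myers,junction}
\begin{equation}\label{Pi}
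\Pi^\mu{}_\nu=\sum_m\frac{(n+1-2m)!}{(n-1)!}\,mc_m\int_0^1\!d\xi\;
\delta^{\mu\mu_1\cdots\mu_{2m-1}}_{\nu\nu_1\cdots\nu_{2m-1}}K^{\nu_1}{}_{\mu_1}
\prod_{l=1}^{m-1}\Big(\tfrac12\bar R^{\nu_{2l}\nu_{2l+1}}{}_{\mu_{2l}\mu_{2l+1}}-\xi^2K^{\nu_{2l}}{}_{\mu_{2l}}K^{\nu_{2l+1}}{}_{\mu_{2l+1}}\Big).
\end{equation}
Let the shell have radius $a$ and bound the region $r\ge a$, and let dots denote derivatives with respect to its proper time. Its spatial curvature is $\chi=(k+\dot a^2)/a^2$. Its extrinsic curvature has eigenvalue $K=\sqrt{\chi-\psi}$ along $\Sigma$, and an eigenvalue $K_t$ along time. In terms of
\begin{equation}
I_j=\int_0^K\Up_j(\chi-\xi^2)\,d\xi ,
\end{equation}
equation (\ref{Pi}) gives
\begin{equation}\label{Pihom}
\Pi^t{}_t=nI_1,\qquad \Pi^i{}_j=\Big[nI_1+(K_t-K)\Up_1+2\Big(\frac{\ddot a}{a}-\chi\Big)I_2\Big]\delta^i_j .
\end{equation}
The second formula also follows from the first by conservation of $\Pi$. Outside the integrals, $\Up_j$ is evaluated at $\psi(a)$.

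A static shell has $K=\sqrt f/a$ and $K_t=\beta K$. It will be characterized by three numbers,
\begin{equation}\label{ebD}
e=1+\frac{2KI_2}{\Up_1},\qquad b=n-2+\frac{(K_t-K)\Up_2-2\chi I_3}{I_2},\qquad
\Delta=\frac{\tau-(1-e)(\beta+b)}{e}.
\end{equation}
The reasoning that led to (\ref{linE}) applies to (\ref{Pi}) as well. For $\mu\neq\nu$,
\begin{equation}\label{linPi}
\delta\Pi^\mu{}_\nu=-U_{\mu\nu}\,\delta K^\mu{}_\nu+\sum_\rho N_{\mu\nu\rho}\,\delta\bar R^{\mu\rho}{}_{\nu\rho},
\end{equation}
with $U_{\mu\nu}=\partial\Pi^\mu{}_\mu/\partial K^\nu{}_\nu$ and $N_{\mu\nu\rho}=-\partial\Pi^\mu{}_\mu/\partial\bar R^{\nu\rho}{}_{\nu\rho}$. Differentiating (\ref{Pihom}) with respect to $K$ and $\chi$, taken as independent variables, we find
\begin{equation}\label{UN}
U_{ti}=\Up_1,\qquad U_{ij}=\frac{\tau\Up_1}{n-1},\qquad N_{tij}=\frac{(1-e)\Up_1}{(n-1)K},\qquad N_{ijl}=\frac{b}{n-2}\,N_{tij}.
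\end{equation}

\section{Wormhole solution}

We take two copies of the region $r\ge a$ of (\ref{metric}) and glue them at $r=a$. By symmetry the junction condition is $\Pi=0$. Since $K(K_t-K)=(\epsilon-k)/a^2$, the two equations (\ref{Pihom}) for a static throat become
\begin{equation}\label{static}
I_1=0,\qquad \epsilon(a)=ke .
\end{equation}
The first one requires $\Up_1$ to change sign between $\psi(a)$ and $\chi$. Our bulk will never take values in that range, so it can remain healthy.

We now set $k=-1$, $L=1$ and $n\ge7$. With $z=1+\psi$, we consider the quartic theories
\begin{equation}\label{theory}
\Up=z+\frac{d_1}2z^2+\frac{d_2}3z^3+\frac{d_3}4z^4,\qquad d_1=\frac{n-1}{n+1}.
\end{equation}
The vacuum $z=0$ has $\Up_1=1$ and $\kappa=2$. It is therefore ghost-free and lies strictly inside (\ref{window}).

We look for a throat with $e=2/3$ and large $a$. The unknowns are $d_2$, $d_3$ and $z(a)$, and the small parameter is $\chi=-1/a^2$. The equations are
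\begin{equation}\label{three}
I_1=0,\qquad \frac{2KI_2}{\Up_1}=-\frac13,\qquad \frac{\Up}{\Up_1}=\frac{4\chi}{3(n+1)},
\end{equation}
the last one being $\epsilon(a)=-2/3$. At $\chi=0$ it gives $z(a)=0$ and $K=1$. The integrals of $(1-\xi^2)^j$ over $[0,1]$ are $2/3$, $8/15$ and $16/35$ for $j=1,2,3$, so the first two equations become
\begin{equation}\label{moments}
1+\frac23d_1+\frac8{15}d_2+\frac{16}{35}d_3=0,\qquad d_1+\frac43d_2+\frac85d_3=-\frac16 .
\end{equation}
Their unique solution is
\begin{equation}
d_2=-\frac{25}4-\frac52d_1,\qquad d_3=\frac{245}{48}+\frac{35}{24}d_1 .
\end{equation}
At this point the Jacobian of (\ref{three}) is block triangular and invertible. By the implicit function theorem, there is a solution for every sufficiently large $a$.

The mass parameter is negative, and $z=O(a^{-2})$ throughout the exterior. With $x=a/r$, we have, uniformly for $0\le x\le1$,
\begin{equation}\label{expand}
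\begin{gathered}
\epsilon=-\frac23x^{n-1}+O(a^{-2}),\qquad
\frac f{r^2}=1+\frac1{a^2}\Big(\frac{4x^{n+1}}{3(n+1)}-x^2\Big)+O(a^{-4}),\\
\tau=(n-1)\Big(1+\frac{4x^{n+1}}{3(n+1)a^2}\Big)+O(a^{-4}),\qquad \frac{r\tau'}{\tau}=-\frac{4x^{n+1}}{3a^2}+O(a^{-4}).
\end{gathered}
\end{equation}
At the throat,
\begin{equation}\label{throat}
\beta=1+\frac1{3f},\qquad b=n-2+O(a^{-2}),\qquad \Delta=n-1+O(a^{-2}).
\end{equation}
For large $a$ the exterior is therefore healthy, and it contains neither horizons nor singularities. Light crosses from one boundary to the other in the finite time $2\int_a^\infty dr/f$.

The bare Einstein coefficient of these theories is negative, $c_1\to-7/48-d_1/24$, while the effective Newton constant of the vacuum we use is positive. The sign of $c_1$ plays no role in the argument. For $D\ge11$ one may add to $\Up_1$ any multiple of $z^4-\frac{16}9z^3+\frac{16}{21}z^2$. This leaves $\kappa$ and the limits of $I_1$ and $I_2$ unchanged, and it gives $c_1$ either sign.

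\section{Stability analysis}

We begin with the perturbations that are homogeneous on $\Sigma$, which are the ones considered in \cite{GRS}. By Birkhoff's theorem \cite{Zegers}, they can only change the two masses and move the shell. The motion obeys $I_1(\chi,\psi_+)+I_1(\chi,\psi_-)=0$. At the static throat $\partial_\chi I_1=e\Up_1/2K\neq0$ at fixed $\psi$, so this equation can be solved in the form $\dot a^2+V(a)=0$.

For equal masses, let $\mathcal F(a)=I_1(k/a^2,\psi(a))$. Equations (\ref{static}) say that $\mathcal F=\mathcal F'=0$, because the bracket in (\ref{Pihom}) equals $n\mathcal F+a\mathcal F'$ for a shell at rest. We differentiate that bracket once more, using
\[
a\chi'=-2\chi,\qquad aK'=-\frac{(1-e)\chi}{K},\qquad a(KK_t)'=-\tau e\chi .
\]
The result is $a^2\mathcal F''=-\chi e\Delta\Up_1/K$, and hence
\begin{equation}\label{Vpp}
V''(a)=-\frac{2k\Delta}{a^2}.
\end{equation}
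For uncharged five-dimensional EGB throats this reproduces the formula of \cite{GRS}. For our wormhole it is positive, by (\ref{throat}). The minimum of $V$ is non-degenerate, so the shell stays close to it under small changes of the two masses, equal or not.

The same computation shows that no tuning is involved. For fixed couplings, the Jacobian of $(\mathcal F,\mathcal F')$ with respect to $(a,M)$ is $-\mathcal F''\partial_M\mathcal F$, which is non-zero because $\partial_M\mathcal F=-1/(2Ka^{n+1})$. The wormhole thus persists on an open set of couplings.

We turn to inhomogeneous perturbations. We expand in tensor, vector and scalar harmonics on $\Sigma$, with time dependence $\exp(-i\omega t)$ and $\omega\ne0$. Our aim is to show that $\omega^2>0$. Each mode can be taken even or odd under the reflection that exchanges the two sides. For even modes the induced metric is automatically continuous, and the junction condition is $\delta\Pi=0$. For odd modes the junction condition is automatic, and continuity requires the induced metric to be unperturbed. At infinity we keep the boundary metric fixed.

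Consider first a tensor mode, in which the metric of $\Sigma$ is shifted by $2X\,\mathbb T_{ij}$ with $\mathbb T$ transverse and traceless. Let $\gamma_T$ be the eigenvalue of $-D^2+2k$ on $\mathbb T$. It is positive for $k=1$. It is also positive for $k=-1$, because $\int|D_i\mathbb T_{jl}-D_j\mathbb T_{il}|^2\ge0$ implies $-D^2\ge n$. Equation (\ref{linE}) gives
\begin{equation}\label{tensor}
(r^2T'fX')'=T'\Big(\frac{\sigma\gamma_T}{n-2}-\frac{r^2\omega^2}{f}\Big)X .
\end{equation}
Odd modes have $X(a)=0$. For even modes we insert $\delta K^i{}_j=\sqrt fX'\,\mathbb T^i{}_j$ in (\ref{linPi}) and obtain
\begin{equation}\label{tensorbc}
\tau afX'=(1-e)\Big(\frac{b\gamma_T}{n-2}-\frac{a^2\omega^2}{f}\Big)X\qquad\text{at }r=a .
\end{equation}
At infinity $X=O(r^{-n-1})$. Multiplying (\ref{tensor}) by $\bar X$ and integrating expresses $\omega^2$ as a ratio of positive quantities, provided that the bulk is healthy, $e<1$ and $b>0$. Our wormhole meets these conditions.

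The five-dimensional solutions of \cite{GRS} do not. Equation (\ref{tensor}) holds for them too, since the Maxwell field does not source tensor modes. In their interior $T=-4\alpha\mathcal A$, where
\[
\mathcal A^2=\Big(1+\frac{4\alpha\Lambda}3\Big)y^2+m_i-\frac{2q^2}{y},\qquad y=\frac{r^2}{4\alpha},
\]
and $m_i$ and $q$ are the rescaled mass and charge. The throat conditions of \cite{GRS} read $\mathcal A=2(k+y)>0$ and $d\mathcal A/dy=2$. They fix $m_i$ and $q$, and give at the throat
\begin{equation}
\sigma=1+y\,\frac{d^2\mathcal A}{dy^2}=-3-\frac{(1-4\alpha\Lambda)\,y}{2(k+y)} .
\end{equation}
This is negative whenever $\alpha>0$ and $\Lambda\le0$. The angular gradient term in (\ref{tensor}) then has the wrong sign, and the equation is not hyperbolic.

For a vector mode we replace the coordinate differentials $dy^i$ on $\Sigma$ by $dy^i+\mathbb V^i(v_tdt+v_rdr)$, with $\mathbb V$ divergence-free. Let $\gamma_V$ be the eigenvalue of $-D^2-(n-1)k$ on $\mathbb V$. It is positive except on Killing vectors, which occur only for the sphere and carry no mode with $\omega\neq0$. In terms of $\Omega=r^3T(v_t'+i\omega v_r)$, the $ti$ and $ri$ equations are
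\[
f\Omega'=\frac{\gamma_V}{n-1}\,r^2T'v_t,\qquad -\frac{i\omega\Omega}{f}=\frac{\gamma_V}{n-1}\,r^2T'v_r ,
\]
and therefore
\begin{equation}\label{vector}
\Big(\frac{f\Omega'}{r^2T'}\Big)'=\Big(\frac{\gamma_V}{(n-1)r^3T}-\frac{\omega^2}{fr^2T'}\Big)\Omega .
\end{equation}
Odd modes have $v_t(a)=0$, that is $\Omega'(a)=0$. For even modes we use $\delta K_{ti}=\frac12a^2\sqrt f\,(v_t'+i\omega v_r)\mathbb V_i$ and $\delta\bar R_{ti}=\frac12\gamma_Vv_t\mathbb V_i$ in (\ref{linPi}), which gives
\begin{equation}\label{vectorbc}
\tau\Omega=(1-e)\,a\Omega'\qquad\text{at }r=a .
\end{equation}
At infinity $\Omega$ tends to a constant. The same integration by parts gives $\omega^2>0$ when the bulk is healthy and $e<1$.

The scalar modes need more work. Let $D^2Y=-\gamma Y$ with $\gamma>0$. In the Regge-Wheeler gauge,
\begin{equation}
ds^2=-f(1+2AY)dt^2-\frac{4i\omega r}{f}\,uY\,dt\,dr+(1+2BY)\frac{dr^2}f+r^2(1+2CY)d\Sigma^2 .
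\end{equation}
We define
\begin{equation}
\hg=\gamma-nk,\qquad \HH=\hg+n\epsilon,\qquad h=\HH T .
\end{equation}
Since $\epsilon T$ is constant, $h'=\hg T'$. The $ti$, $tr$, $ri$, $rr$ and traceless $ij$ components of (\ref{linE}) are, in that order,
\begin{align}
&B+\tau C=ru'+\tau u,\label{ti}\\
&\gamma u=nf\,[rC'+(1-\beta)C-B],\label{tr}\\
&rA'+\beta(A-B)-A-\frac{r^2\omega^2}{f^2}\,u+\tau(rC'-B)=0,\label{ri}\\
&\frac{nr^2\omega^2}{f}(2u-C)-nfrA'-nf\beta(rC'-2B)+\gamma A+\tau[\hg C-nf(rC'-B)]=0,\label{rr}\\
&A+B+\sigma C=0 .\label{ij}
\end{align}
Set $\phi=u-C$, $\Theta=T\phi$ and $w=r\Theta'/T$. Equations (\ref{ti}) and (\ref{tr}), together with the sum of (\ref{rr}) and $nf$ times (\ref{ri}), give
\begin{equation}\label{recon}
B=rC'+w,\qquad \HH C=-nfw-\gamma\phi,\qquad
\HH(A-\beta C)=\Big(\beta\gamma-\frac{nr^2\omega^2}f\Big)\phi-\tau\hg C .
\end{equation}
It follows that
\[
\HH(A+B)=-\frac{nr^2\omega^2}{f}\phi-n(rfw)'+\gamma\tau\phi+\tau(\HH-2\hg)C ,
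\]
and (\ref{ij}) becomes the master equation
\begin{equation}\label{master}
(pf\Theta')'=p\Big(\frac{\gamma\theta}{nr^2}-\frac{\omega^2}f\Big)\Theta,\qquad
p=\frac{r^2T'}{h^2},\qquad \theta=\frac{2\tau\hg}{\HH}-\sigma=2-\frac{rp'}p .
\end{equation}
This is the equation of \cite{TS}, whose solutions give solutions of the full linearized system. At AdS infinity $\Theta$ tends to a constant, since the other solution, $\Theta\sim r^{n-3}$, deforms the boundary metric. For our wormhole $\epsilon$ increases from $-e$ to $0$. Hence $\gamma<\HH<\hg$ and $\theta>2\tau-\sigma>0$.

The shell is displaced to $r=a(1+\zeta Y)$. Its metric is $-f(1+2\Phi Y)dt^2+a^2(1+2\Psi Y)d\Sigma^2$, with
\[
\Phi=A+\beta\zeta,\qquad \Psi=C+\zeta .
\]
No coordinate freedom is left on the shell, because $D_iD_jY$ has a non-zero traceless part. The extrinsic curvature has $\delta K_{ti}=i\omega(\zeta+u)D_iY/K$, and the traceless part of $\delta K_{ij}$ is that of $-\zeta D_iD_jY/K$.

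For even modes, the $ti$ and traceless $ij$ components of (\ref{linPi}) give
\[
\zeta+u=(1-e)\Psi,\qquad \tau\zeta=(1-e)(\Phi+b\Psi).
\]
The first relation says that $\phi=-e\Psi$. The second then reads $-\tau C=(1-e)(A-\beta C)+\Delta\phi$. We insert (\ref{recon}) and use $\HH-(1-e)\hg=e\gamma$, which follows from (\ref{static}). This yields, at $r=a$,
\begin{equation}\label{even}
pf\Theta'=\frac{1}{e\gamma h}\Big[\frac Zn-(1-e)\frac{a^2\omega^2}f\Big]\Theta,\qquad
Z=(1-e)\beta\gamma+\HH\Delta-\frac{e\tau\gamma^2}{\HH}.
\end{equation}
For odd modes $\Phi=\Psi=0$, so that $A=\beta C$, and (\ref{recon}) gives
\begin{equation}\label{odd}
pf\Theta'=\frac1{\hg h}\Big[\frac{a^2\omega^2}f-\frac\gamma n\Big(\beta+\frac{\tau\hg}\HH\Big)\Big]\Theta\qquad\text{at }r=a .
\end{equation}
In both cases $\Theta$ determines the whole perturbation, including $\zeta$.

These boundary conditions can be checked on a flat wall in pure AdS, where Lorentz invariance requires the three sectors to have the same massive spectrum. With $\varpi^2=(\omega^2-\gamma)/a^2$, conditions (\ref{tensorbc}), (\ref{vectorbc}) and (\ref{even}) all reduce to $(n-1)J_{(n-1)/2}(\varpi)=(1-e)\varpi J_{(n+1)/2}(\varpi)$. The three odd conditions all reduce to $J_{(n+1)/2}(\varpi)=0$.

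The even sector is now easy. Since $\HH>\gamma$ and $\Delta>0$, equations (\ref{expand}) and (\ref{throat}) give
\[
Z>\gamma\,[(1-e)\beta+\Delta-e\tau]=\gamma\Big[\frac n3+O(a^{-2})\Big]>0
\]
for every $\gamma$. As $0<e<1$, integrating (\ref{master}) against $\bar\Theta$ again expresses $\omega^2$ as a ratio of positive quantities.

In the odd sector this argument fails, because $\omega^2$ enters (\ref{odd}) with the opposite sign. An odd mode satisfies $Q_{\omega^2}[\Theta]=0$, where
\begin{equation}\label{Q}
Q_\lambda[\Theta]=\int_a^\infty p\Big[f|\Theta'|^2+\Big(\frac{\gamma\theta}{nr^2}-\frac\lambda f\Big)|\Theta|^2\Big]dr
+\frac{|\Theta|^2}{\hg h}\Big[\frac{a^2\lambda}f-\frac\gamma n\Big(\beta+\frac{\tau\hg}\HH\Big)\Big]\bigg|_{r=a}.
\end{equation}
Write $Q_\lambda=Q_0-\lambda\mathcal K$. The kinetic form $\mathcal K$ is real but indefinite, its negative direction being the bending of the throat. Complex values of $\omega^2$ are therefore possible in principle. We exclude them by showing that $Q_\lambda$ is positive definite at
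\begin{equation}
\lambda_*=\frac\gamma n\,\frac{f}{a^2}\,(\beta+\tau)\Big|_{r=a}>0 .
\end{equation}

We complete the square as in the $S$-deformation method \cite{IK}, choosing $S=\gamma\epsilon/(\hg fr)$. Integration by parts gives
\[
\int_a^\infty pf|\Theta'|^2dr=\int_a^\infty\Big\{pf|\Theta'-S\Theta|^2-\big[(pfS)'+pfS^2\big]|\Theta|^2\Big\}dr-pfS|\Theta|^2\Big|_{r=a}.
\]
We have $pf=r\tau f/(\HH h)$ and $n\epsilon=\HH-\hg$. The last term therefore cancels the boundary term of $Q_{\lambda_*}$ exactly. In the integrand we use $r(pfS)'=(1-\tau-\theta)pfS$ and the expression for $\sigma$ in (\ref{defs}). The outcome is
\begin{equation}\label{QW}
Q_{\lambda_*}[\Theta]=\int_a^\infty p\Big[f|\Theta'-S\Theta|^2+\frac{\gamma W}{nf}|\Theta|^2\Big]dr ,
\end{equation}
where
\begin{equation}\label{W}
W=\frac f{r^2}\Big(\tau+1-\frac{\HH}{\hg}\,\frac{r\tau'}\tau\Big)-\frac{n\gamma\epsilon^2}{\hg^2r^2}-\frac{n\lambda_*}\gamma .
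\end{equation}

The function $W$ depends on $\gamma$ only through $\eta=n/\hg$, which lies between $0$ and $1$. Indeed, $\HH/\hg=1+\eta\epsilon$ and $n\gamma/\hg^2=\eta(1-\eta)$. Inserting (\ref{expand}) and (\ref{throat}), the terms of order $a^0$ cancel and we are left with
\begin{equation}
a^2W=\frac{(n-1)^2}{n+1}-nx^2+\frac{4n}{n+1}x^{n+1}-\frac49\eta(3-\eta)x^{2n}+O(a^{-2}),
\end{equation}
uniformly for $(x,\eta)\in[0,1]^2$. The polynomial is smallest at $\eta=1$. Calling that value $G(x)$, we have
\begin{equation}
G(1)=\frac19,\qquad \frac{dG}{dx}=2nx\Big(1-\frac23x^{n-1}\Big)\Big(\frac43x^{n-1}-1\Big).
\end{equation}
The minimum of $G$ is at $x_0=(3/4)^{1/(n-1)}$. On $[x_0,1]$ the derivative is at most $2n/9$, and the length of this interval is at most $\ln(4/3)/(n-1)<1/(3(n-1))$. Therefore
\begin{equation}
G\ge\frac19-\frac{2n}{27(n-1)}\ge\frac2{81}\qquad(n\ge7).
\end{equation}
For all sufficiently large $a$, then, $W>0$ at every radius and for every harmonic. It follows that any odd mode satisfies
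\[
(\omega^2-\lambda_*)\,\mathcal K[\Theta]=Q_{\lambda_*}[\Theta]>0 ,
\]
so $\omega^2$ is real.

It remains to exclude $\omega^2<0$. We evaluate (\ref{Q}) on the constant function, using $p\theta/r^2=-(p/r+1/(\hg h))'$. This gives
\begin{equation}
Q_0[1]=\frac{\gamma(1-\beta)}{n\hg h}\bigg|_{r=a}<0 .
\end{equation}
Since $Q_{\lambda_*}[1]>0$, we have $\mathcal K[1]<0$, and so $Q_\lambda[1]<0$ for all $\lambda\le0$. Suppose that there were a mode with $\omega^2=\lambda<0$. The integral in (\ref{Q}) is then positive definite. Hence $\Theta(a)\ne0$, and we can normalize $\Theta(a)=1$. A solution of (\ref{master}) minimizes that integral among functions with the same value at $a$. We would get $0=Q_\lambda[\Theta]\le Q_\lambda[1]<0$, a contradiction.

This covers all the modes. Each inequality we used is strict, and depends on $r$ and $\gamma$ only through the compact square of $(x,\eta)$. All of them therefore persist on an open set of couplings, which does not depend on $\Sigma$. The result stated in the introduction is proved.

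\section{Flat space}

We now take $k=1$, $n\ge5$ and the cubic theories $\Up=\psi+\frac12d_1\psi^2+\frac13d_2\psi^3$, in units where $a=1$. We prescribe a small $e>0$ and solve
\[
I_1=0,\qquad 1+\frac{2KI_2}{\Up_1}=e,\qquad \frac{\Up}{\Up_1}=\frac{2e}{n+1}
\]
for $d_1$, $d_2$ and $\psi(a)$. At $e=0$ we have $\psi(a)=0$ and $K=1$, and the first two equations are $1+\frac23d_1+\frac8{15}d_2=0$ and $d_1+\frac43d_2=-\frac12$. Their unique solution is
\begin{equation}\label{cubic}
\Up=\psi\Big(1-\frac32\psi+\frac58\psi^2\Big).
\end{equation}
As before, the implicit function theorem extends it to small $e$. The quadratic factor in (\ref{cubic}) has no real root, so Minkowski space is the only maximally symmetric vacuum of these theories. For small $e>0$ the mass is positive and $\psi=O(e)$. The exterior is thus healthy, and lies in the general relativity branch.

As $e\to0$ we have $\beta\to0$, $I_2\to-1/2$, $I_3\to15/4$ and $\Up_2\to-3$. Equation (\ref{ebD}) gives
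\begin{equation}
b\to n+7,\qquad e\Delta\to-8 .
\end{equation}
Hence $V''>0$ by (\ref{Vpp}), and the solution persists on an open set of $(c_2,c_3)$. Since $e<1$ and $b>0$, the arguments of section 4 exclude growing tensor and vector modes of either parity. These wormholes have the radial stability established in \cite{GRS}, with one shell, no charge and no ghost branch, and they are stable in two more sectors.

They are not stable under inhomogeneous scalar perturbations, and no choice of couplings can repair this. \emph{Let a reflection-symmetric spherical vacuum throat have a healthy, asymptotically flat exterior with $M\ge0$. Then it has an exponentially growing odd scalar mode for every sufficiently large multipole.} This extends to Lovelock theory the Dirichlet-wall instability of \cite{AKMS}.

To see it, take $\gamma$ large enough that $\theta>0$ everywhere. For $\lambda=\omega^2\notin[0,\infty)$, let $\mathfrak m(\lambda)$ be the value of $pf\Theta'/\Theta$ at $r=a$ for the decaying solution of (\ref{master}). This is a Weyl function: it is holomorphic, it maps the upper half-plane into itself, and it grows like $|\lambda|^{1/2}$ along the imaginary axis. At $\lambda>0$ its boundary value is that of an outgoing wave, whose non-zero flux gives $\mathrm{Im}\,\mathfrak m>0$. Condition (\ref{odd}) says that $\lambda$ is a fixed point of
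\[
\varphi(\lambda)=\frac f{a^2}\Big[\hg h\,\mathfrak m(\lambda)+\frac\gamma n\Big(\beta+\frac{\tau\hg}{\HH}\Big)\Big]_{r=a},
\]
which also maps the upper half-plane into itself.

By the Denjoy-Wolff theorem \cite{Shapiro}, such a map has a fixed point in the half-plane, or a fixed point on the real axis in the sense of non-tangential limits, or else satisfies $\lim_{s\to\infty}\varphi(is)/(is)\ge1$. The growth of $\mathfrak m$ rules out the last option, and $\mathrm{Im}\,\mathfrak m>0$ rules out $\lambda>0$.

The point $\lambda=0$ is ruled out by an estimate. The quantity $-\mathfrak m(0)$ is the infimum of the integral in (\ref{Q}) at $\lambda=0$, over functions with $\Theta(a)=1$. Since $p=O(\gamma^{-2})$, the trial function $\exp[-\sqrt\gamma\,(r-a)]$ shows that it is $O(\gamma^{-3/2})$. Condition (\ref{odd}) would instead require $-\mathfrak m(0)\simeq(\beta+\tau)/(nT\gamma)$. Here $\beta+\tau>0$: the function $\epsilon\propto M/T$ is non-negative and non-increasing, so $\psi=2\int_r^\infty\epsilon\,r^{-3}dr\le\epsilon/r^2$, and $f\beta=\epsilon-r^2\psi\ge0$. The two behaviours are incompatible at large $\gamma$.

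The fixed point is therefore complex or negative, and in either case it is a growing mode. Physically, the bending mode has negative energy, and it grows by radiating to infinity. In the AdS wormhole of section 3 nothing escapes to infinity, and the inequality $W>0$ keeps the bending mode from resonating with the waves in the bulk.

\begin{thebibliography}{99}\small

\bibitem{MT} M.~S.~Morris and K.~S.~Thorne, Am.\ J.\ Phys.\ {\bf 56}, 395 (1988).

\bibitem{GGS} J.~A.~Gonz\'alez, F.~S.~Guzm\'an and O.~Sarbach, ``Instability of wormholes supported by a ghost scalar field. I,'' arXiv:0806.0608.

\bibitem{Lov} D.~Lovelock, J.\ Math.\ Phys.\ {\bf 12}, 498 (1971).

\bibitem{GW} E.~Gravanis and S.~Willison, ``\,`Mass without mass' from thin shells in Gauss-Bonnet gravity,'' gr-qc/0701152.

\bibitem{GGGW} C.~Garraffo, G.~Giribet, E.~Gravanis and S.~Willison, ``Gravitational solitons and $C^0$ vacuum metrics in five-dimensional Lovelock gravity,'' arXiv:0711.2992.

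\bibitem{GRS} G.~Giribet, E.~Rub\'{\i}n de Celis and C.~Simeone, ``Traversable wormholes in five-dimensional Lovelock theory,'' arXiv:1906.02407.

\bibitem{CGGR} M.~Chernicoff, E.~Garc\'{\i}a, G.~Giribet and E.~Rub\'{\i}n de Celis, ``Thin-shell wormholes in AdS$_5$ and string dioptrics,'' arXiv:2006.07428.

\bibitem{BD} D.~G.~Boulware and S.~Deser, Phys.\ Rev.\ Lett.\ {\bf 55}, 2656 (1985).

\bibitem{Myers} R.~C.~Myers, Phys.\ Rev.\ D {\bf 36}, 392 (1987).

\bibitem{CEMZ} X.~O.~Camanho, J.~D.~Edelstein, J.~Maldacena and A.~Zhiboedov, ``Causality constraints on corrections to the graviton three-point coupling,'' arXiv:1407.5597.

\bibitem{KMH} T.~Kokubu, H.~Maeda and T.~Harada, ``Does the Gauss-Bonnet term stabilize wormholes?,'' arXiv:1506.08550.

\bibitem{cubic} M.~H.~Dehghani and M.~R.~Mehdizadeh, ``Lovelock thin-shell wormholes,'' arXiv:1111.5680; M.~R.~Mehdizadeh, M.~Kord Zangeneh and F.~S.~N.~Lobo, ``Higher-dimensional thin-shell wormholes in third-order Lovelock gravity,'' arXiv:1506.03427.

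\bibitem{DOT} G.~Dotti, J.~Oliva and R.~Troncoso, hep-th/0607062; D.~H.~Correa, J.~Oliva and R.~Troncoso, arXiv:0805.1513.

\bibitem{BLNS} K.~A.~Bronnikov, L.~N.~Lipatova, I.~D.~Novikov and A.~A.~Shatskiy, ``Example of a stable wormhole in general relativity,'' arXiv:1312.6929.

\bibitem{Tang} T.~Tangphati, A.~Banerjee, A.~Pradhan and R.~Abu Hammour, ``Instability of Einstein-scalar-Gauss-Bonnet wormholes with a dynamical throat shell,'' arXiv:2612.23674.

\bibitem{PSP} T.~Pitre, B.~Schneider and E.~Poisson, ``Self-gravitating thin shells are dynamically unstable on all angular scales,'' arXiv:2604.05980.

\bibitem{MO} K.~A.~Meissner and M.~Olechowski, ``Domain walls without cosmological constant in higher order gravity,'' Phys.\ Rev.\ Lett.\ {\bf 86}, 3708 (2001).

\bibitem{CD} C.~Charmousis and J.-F.~Dufaux, ``Gauss-Bonnet gravity renders negative tension braneworlds unstable,'' Phys.\ Rev.\ D {\bf 70}, 106002 (2004).

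\bibitem{PRZ} L.~Pilo, R.~Rattazzi and A.~Zaffaroni, ``The fate of the radion in models with metastable graviton,'' JHEP {\bf 0007}, 056 (2000).

\bibitem{AKMS} T.~Andrade, W.~R.~Kelly, D.~Marolf and J.~E.~Santos, ``On the stability of gravity with Dirichlet walls,'' Class.\ Quant.\ Grav.\ {\bf 32}, 235006 (2015).

\bibitem{TS} T.~Takahashi and J.~Soda, ``Master equations for gravitational perturbations of static Lovelock black holes in higher dimensions,'' Prog.\ Theor.\ Phys.\ {\bf 124}, 911 (2010).

\bibitem{Wheeler} J.~T.~Wheeler, Nucl.\ Phys.\ B {\bf 273}, 732 (1986).

\bibitem{causal} X.~O.~Camanho and J.~D.~Edelstein, ``Causality in AdS/CFT and Lovelock theory,'' JHEP {\bf 1006}, 099 (2010); J.~de Boer, M.~Kulaxizi and A.~Parnachev, ``Holographic Lovelock gravities and black holes,'' JHEP {\bf 1006}, 008 (2010).

\bibitem{junction} S.~C.~Davis, Phys.\ Rev.\ D {\bf 67}, 024030 (2003); P.~Bueno, P.~A.~Cano, R.~A.~Hennigar, \'A.~J.~Murcia and A.~Vicente-Cano, ``Thin shells in Lovelock and Quasi-topological gravities,'' arXiv:2610.18977.

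\bibitem{Zegers} R.~Zegers, ``Birkhoff's theorem in Lovelock gravity,'' J.\ Math.\ Phys.\ {\bf 46}, 072502 (2005).

\bibitem{IK} A.~Ishibashi and H.~Kodama, ``Stability of higher-dimensional Schwarzschild black holes,'' Prog.\ Theor.\ Phys.\ {\bf 110}, 901 (2003).

\bibitem{Shapiro} J.~H.~Shapiro, \emph{Composition Operators and Classical Function Theory}, Springer (1993), chapter 5.

\end{thebibliography}
\end{document}
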